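# Well-posedness of the Krejčí–Rocca freezing model with phase-dependent conductivity and general specific heat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krejčí and Rocca proved global existence for a three-dimensional model of water freezing in an elastic container, assuming that the specific heat grows superlinearly with the temperature. They proved uniqueness for constant heat conductivity. We remove both restrictions and all convexity assumptions on the coefficients, and we allow bounded measurable initial data on a Lipschitz domain. If the container is not insulated, we also remove their non-degeneracy condition at zero temperature and obtain a positive lower bound for the temperature that is uniform in time.

## 1. The problem and the result

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz domain with boundary $\Gamma$. Write $Q_t=\Omega\times(0,t)$, $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. The unknowns are the absolute temperature $\theta$, the volume increment $U$ and the liquid fraction $\chi$. The specific heat is $c(\chi)c_1(\theta)$. Put
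$$e_1(\theta)=\int_0^\theta c_1(r)\,dr,\qquad s_1(\theta)=\int_0^\theta\frac{c_1(r)}r\,dr,\qquad \mu(\theta)=\theta s_1(\theta)-e_1(\theta)=\theta\int_0^\theta\frac{e_1(r)}{r^2}\,dr .$$
Thus $\mu'=s_1$, and $\mu=-f_1$ in the notation of [KR]. With the physical constants normalised as in [KR], the system is
$$(c(\chi)e_1(\theta))_t-\operatorname{div}(\kappa(\chi)\nabla\theta)=-\Pi U_t-b\chi_t,\qquad \kappa(\chi)\partial_n\theta=h(\theta_\Gamma-\theta)\ \text{ on }\Gamma,\tag{1.1}$$
$$U_t=\theta-\Pi,\tag{1.2}$$
$$\gamma(\theta)\chi_t+\partial I(\chi)\ni D:=c'(\chi)\mu(\theta)+2\theta-b .\tag{1.3}$$
Here $I$ is the indicator function of $[0,1]$, $U_\Omega=\int_\Omega U$, and
$$\Pi=\lambda(\chi)(U-1+\chi)+K_\Gamma(U_\Omega+P_0(t))+g(\zeta_\Gamma-x_3)+1,$$
$$b=b(U,\chi)=\tfrac12\lambda'(\chi)(U-1+\chi)^2+\lambda(\chi)(U-1+\chi)+2+c'(\chi)\mu(1),$$
with constants $K_\Gamma>0$, $g\ge0$, $\zeta_\Gamma\in\mathbb R$.

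We assume the following.

* **(H1)** The functions $c,\lambda\in C^{1,1}([0,1])$ and $\kappa\in C^{0,1}([0,1])$ are positive, and $c'\ge0$. The function $\gamma\ge\gamma_*>0$ is locally Lipschitz, and $0\le h\in L^\infty(\Gamma)$.
* **(H2)** $c_1\in C([0,\infty))$ is positive on $(0,\infty)$, $c_1\ge c^*>0$ on $[1,\infty)$, and $\int_0^1c_1(r)r^{-1}dr<\infty$. In particular $c_1(0)=0$.
* **(H3)** Either $h\not\equiv0$, or $\int_0^1c_1(r)r^{-2}dr=\infty$.
* **(D)** $\theta^0,U^0,\chi^0\in L^\infty(\Omega)$, $0\le\chi^0\le1$, $P_0\in W^{1,1}(0,T)$ and $\theta_\Gamma\in H^1(0,T;L^2(\Gamma))$. Both $\theta^0$ and $\theta_\Gamma$ take values in an interval $[\theta_*,\theta^*]\subset(0,\infty)$.

A *solution* on $[0,T]$ is a triple with
$$\theta>0,\qquad 0\le\chi\le1,\qquad \theta,\,1/\theta,\,U,\,U_t,\,\chi_t\in L^\infty(Q_T),\qquad \theta\in L^2(0,T;V),$$
which satisfies (1.1) in $L^2(0,T;V')$ and (1.2), (1.3) almost everywhere. The initial values of $c(\chi)e_1(\theta)$, $U$, $\chi$ are $c(\chi^0)e_1(\theta^0)$, $U^0$, $\chi^0$. A solution is *strong* if $\theta\in H^1(0,T;H)\cap C([0,T];V)$.

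For a fixed constant $\bar\theta>0$, set
$$M_T=|P_0(0)|+\int_0^T|P_0'|\,dt+\int_0^T\!\!\int_\Gamma h\big(\sqrt{\theta_\Gamma}-\sqrt{\bar\theta}\big)^2 .$$

### Previous results

Krejčí, Rocca and Sprekels [KRS1, KRS2] proved well-posedness and studied the long-time behaviour for constant coefficients. For (1.1)–(1.3), the best result I know is the main theorem of Krejčí and Rocca [KR]. Besides the hypotheses above (positivity of $c_1$ is implicit there), it assumes that

1. $c_1(\theta)/\theta\to\infty$ as $\theta\to\infty$, and $\int_0^1c_1(r)r^{-2}dr=\infty$;
2. $c$ and $\lambda$ are convex, $\min c'>0$ and $\lambda'\le0$;
3. $\Omega$ and $\kappa$ are of class $C^{1,1}$, and $\theta^0,U^0,\chi^0\in H^1(\Omega)$.

It gives existence, a positive lower bound for $\theta$ depending on $T$, and an upper bound independent of $T$ when $M_\infty<\infty$. It gives uniqueness and continuous dependence only for constant $\kappa$.

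For a related nonlocal model without volume changes, [CKRS] allows bounded specific heat, with a relaxation coefficient growing at least linearly in $\theta$. Its uniqueness theorem also requires a conductivity independent of $\chi$. The later papers [KRS3, GK] prove existence for porous-media models.

### The new result

**Theorem.** Assume (H1)–(H3) and (D).

**(i)** There is exactly one solution on $[0,T]$, and $\sqrt t\,\theta_t\in L^2(Q_T)$. If $\theta^0\in V$, the solution is strong. If $U^0,\chi^0\in V$, then $U,\chi\in L^\infty(0,T;V)$.

**(ii)** If a sequence of data satisfies (D) with common bounds and converges in $L^2$, then the solutions converge in $L^2(Q_T)\times H^1(0,T;H)^2$. Moreover, if one of two solutions is strong, their difference (denoted by hats) satisfies
$$\|\hat\theta\|_{L^2(Q_T)}+\sup_{t\le T}\big(\|\hat U(t)\|_2+\|\hat\chi(t)\|_2\big)\le Cd,\tag{1.4}$$
$$d:=\|\hat\theta^0\|_2+\|\hat U^0\|_\infty+\|\hat\chi^0\|_\infty+\|\hat P_0\|_{L^1(0,T)}+\|\hat\theta_\Gamma\|_{L^2(\Gamma\times(0,T))}.$$
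The constant depends on the data only through $T$, the bounds in (D), and the $V$-norm of the initial temperature of the strong solution.

**(iii)** Suppose (D) holds for all $T$ with the same $\theta_*,\theta^*$, and $M_\infty<\infty$. Then $\theta,U,U_t,\chi_t\in L^\infty(Q_\infty)$. If also $h\not\equiv0$, then
$$\operatorname*{ess\,inf}_{Q_\infty}\theta>0,\qquad U_t,\chi_t\in L^2(Q_\infty),\qquad \lim_{t\to\infty}\|\theta(t)-\bar\theta\|_2=0 .$$

Thus uniqueness holds for every positive Lipschitz $\kappa(\chi)$, and assumptions 1–3 are dropped. The only exception is the integral condition when $h\equiv0$, and Section 7 shows that it cannot be dropped there. For $h\not\equiv0$ the theorem covers Debye's specific heat, which is of order $\theta^3$ at zero and bounded at infinity, and so violates both parts of assumption 1. It also covers sharp initial interfaces $\chi^0=\mathbf 1_E$.

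The proof has two main new ingredients. The first is a weighted estimate for $\int_0^t|\theta_1-\theta_2|\,ds$ that needs no spatial regularity of the coefficients (Lemma 4). The second bounds the heat released by the phase change by an exact time derivative plus controllable terms (Section 4, Step 4).

## 2. Preliminaries

Almost everywhere, either $\chi_t=0$ or $\gamma(\theta)\chi_t=D$, because $\chi_t=0$ a.e. on $\{\chi\in\{0,1\}\}$. So when $\theta_t$ is locally in $L^2$, equation (1.1) reads
$$c(\chi)c_1(\theta)\theta_t-\operatorname{div}(\kappa(\chi)\nabla\theta)=F,\tag{2.1}$$
$$F:=-\Pi U_t-\big(b+c'(\chi)e_1(\theta)\big)\chi_t=U_t^2-\theta U_t+\gamma(\theta)\chi_t^2-\theta\big(2+c'(\chi)s_1(\theta)\big)\chi_t .\tag{2.2}$$

The next estimate is known [KRS1, KR]. We include its short proof.

**Lemma 1.** If $\theta$ is measurable with values in a compact subset of $(0,\infty)$, then (1.2), (1.3) with initial data $U^0,\chi^0$ have a unique solution with $U,U_t,\chi_t\in L^\infty(Q_T)$. For two such solutions,
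$$|\hat U|+|\hat\chi|+\int_0^t(|\hat U_t|+|\hat\chi_t|)\,ds\le C\big(\Xi(x,t)+\|\Xi(t)\|_1\big),\tag{2.3}$$
where $\Xi=|\hat U^0|+|\hat\chi^0|+\int_0^t(|\hat\theta|+|\hat P_0|)\,ds$.

*Proof.* For bounded $y$, the scalar inclusion $\chi_t+\partial I(\chi)\ni y$ has a unique Lipschitz solution with a given initial value, and $|\chi_t|\le|y|$. For two solutions put $\xi_i=y_i-\chi_{i,t}$. Then $\hat\xi\hat\chi\ge0$, so $|\hat\chi|_t+|\hat\xi|\le|\hat y|$ where $\hat\chi\ne0$. Also $\hat\chi_t=0$ a.e. where $\hat\chi=0$. Hence
$$|\hat\chi|_t+|\hat\chi_t|\le2|\hat y| .$$
Inclusion (1.3) has this form with $y=D/\gamma(\theta)$, which is locally Lipschitz in $(\theta,U,\chi)$. Picard iteration in $C([0,\tau];L^\infty(\Omega))^2$ gives a local solution. It is global because $\Pi$ grows linearly in $U$.

The left side $\Upsilon$ of (2.3) satisfies $\Upsilon\le C\Xi+C\int_0^t(\Upsilon+\|\Upsilon\|_1)\,ds$. Apply Gronwall's lemma first to $\|\Upsilon\|_1$ and then pointwise. ∎

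Now let $\rho,\sigma$ be measurable on $Q_T$, with
$$\Lambda^{-1}\le\rho\le\Lambda,\qquad \Lambda^{-1}\le\sigma\le\Lambda,\qquad|\sigma_t|\le\Lambda.\tag{2.4}$$
Define $B(t),A(t):V\to V'$ by
$$\langle Bu,w\rangle=\int_\Omega\sigma\nabla u\cdot\nabla w+\int_\Gamma huw,\qquad A=B+\mathrm{Id}.$$
Functions on $\Gamma$ act on $V$ through the trace.

**Lemma 2.** Let $L\in\{A,B\}$, $[t_0,t_1]\subset[0,T]$, $u_0\in V$, $f\in L^2(t_0,t_1;H)$ and $f_\Gamma\in H^1(0,T;L^2(\Gamma))$. The problem $\rho u_t+Lu=f+f_\Gamma$, $u(t_0)=u_0$, has a unique solution in $H^1(t_0,t_1;H)\cap L^2(t_0,t_1;V)$. It is continuous in $V$, and
$$\|u_t\|_{L^2(H)}+\sup_t\|u\|_V\le C\big(\|u_0\|_V+\|f\|_{L^2(H)}+\|f_\Gamma\|_{H^1(0,T;L^2(\Gamma))}\big),$$
with $C=C(\Lambda,T,\Omega,h)$.

*Proof.* Subtracting $A^{-1}f_\Gamma\in H^1(0,T;V)$ reduces the problem to $f_\Gamma=0$. Existence, uniqueness and continuity in $V$ are then the maximal regularity theorem of [ADLO, Section 4]. That theorem covers symmetric coercive forms that are Lipschitz in time, with lower-order terms and a bounded, uniformly positive, measurable multiplier (here $1/\rho$). The estimate follows by testing the Galerkin approximations with $u_t$ and applying Gronwall's lemma. ∎

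**Lemma 3.** There are $\delta\in(0,\frac12]$ and $C$, depending only on $\Omega$ and $\Lambda$, with the following property. Let $\Lambda^{-1}\le\sigma(x)\le\Lambda$, and let $u\in V$ satisfy
$$\int_\Omega\sigma\nabla u\cdot\nabla w=\int_\Omega fw+\int_\Gamma f_\Gamma w\qquad(w\in V).$$
Put $m=\|u\|_2+\|f\|_2+\|f_\Gamma\|_{L^3(\Gamma)}$. Then $\|u\|_\infty\le Cm$ and
$$\|\varphi\nabla u\|_2\le Cm\,\|\varphi\|_V^{1-\delta}\|\varphi\|_2^{\delta}\qquad(\varphi\in V).$$

*Proof.* The De Giorgi–Nash estimate up to the boundary [N, Proposition 3.6, with $p=4$] gives $\|u\|_{C^{0,\alpha}(\overline\Omega)}\le Cm$ for some $\alpha\in(0,1]$. It is proved by reflection from the interior estimate, so $\alpha$ and $C$ depend only on $\Omega$ and $\Lambda$.

For $0<r\le1$, take a smooth partition $\sum\zeta_i^2=1$ with supports of diameter at most $r$ and $\sum|\nabla\zeta_i|^2\le Cr^{-2}$. Let $u_i$ be a value of $u$ on $\operatorname{supp}\zeta_i\cap\overline\Omega$. For $\varphi\in C^1(\overline\Omega)$, test with $(u-u_i)\zeta_i^2\varphi^2$ and use Young's inequality:
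$$\int_\Omega\zeta_i^2\varphi^2|\nabla u|^2\le Cm^2r^{2\alpha}\int_\Omega|\nabla(\zeta_i\varphi)|^2+Cmr^\alpha\Big(\int_\Omega|f|\zeta_i^2\varphi^2+\int_\Gamma|f_\Gamma|\zeta_i^2\varphi^2\Big).$$
Sum over $i$. Since $V$ maps continuously into $L^4(\Omega)$ and $L^4(\Gamma)$,
$$\|\varphi\nabla u\|_2^2\le Cm^2\big(r^\alpha\|\varphi\|_V^2+r^{2\alpha-2}\|\varphi\|_2^2\big).$$
Choose $r=\|\varphi\|_2/\|\varphi\|_V$ and $\delta=\alpha/2$. Density and Fatou's lemma give the result for $\varphi\in V$. ∎

## 3. Uniqueness

The difference $\eta$ of two temperatures solves an equation containing $(\rho\eta)_t$, where we have no control of $\rho_t$. Testing with $\eta$ therefore does not estimate $\nabla\eta$. The next lemma is a substitute. It interpolates between two classical tools, the duality estimate (see [P]) and Kato's inequality [K].

**Lemma 4.** Assume (2.4). Let $f\in L^2(0,T;V')$, $r\in L^2(Q_T)$ and $w_0\in H$. Let $\eta\in L^2(0,T;V)$ satisfy
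$$(\rho\eta)_t+A\eta=f+r,\qquad(\rho\eta)(0)=w_0 .$$
Put
$$R(t)=\Big\||w_0|+\int_0^t|r|\,ds\Big\|_2,\qquad X(t)=R(t)+\|f\|_{L^2(0,t;V')},\qquad\Phi(t)=\int_0^t|\eta|\,ds .$$

(a) We have $\|\eta\|_{L^2(Q_t)}\le C\sqrt t\,X(t)$.

(b) Let $0<\delta<1$ and $1\le p<\infty$. Let $\omega\ge0$ be a measurable function on $\Omega$ such that $\|\omega\varphi\|_p\le\|\varphi\|_V^{1-\delta}\|\varphi\|_2^\delta$ for all $\varphi\in V$. Then
$$\|\omega\Phi(t)\|_p\le C\sqrt t\,X(t).$$

The constants depend only on $\Lambda,T,\Omega,h,\delta$.

*Proof.* **Step 1: duality.** Given $y\in L^2(Q_t)$, solve $-\rho v_s+Av=y$, $v(t)=0$, by Lemma 2 with time reversed. Then
$$\|v_s\|_{L^2(Q_t)}+\|Av\|_{L^2(Q_t)}+\sup_s\|v(s)\|_V\le C\|y\|_{L^2(Q_t)} .$$
Approximating $v$ in $H^1(0,t;H)\cap L^2(0,t;V)$ by functions in $C^1([0,t];V)$ that vanish at $t$, we obtain
$$\iint_{Q_t}\eta y=\int_\Omega w_0v(0)+\iint_{Q_t}rv+\int_0^t\langle f,v\rangle .\tag{3.1}$$
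Since $|v(x,s)|\le\int_0^t|v_s(x,\cdot)|$, the first two terms on the right are together at most $R(t)\sqrt t\,\|v_s\|_{L^2(Q_t)}$. The last is at most $\sqrt t\,\|f\|_{L^2(0,t;V')}\sup_s\|v\|_V$. This proves (a).

Writing $\langle f,v\rangle=(A^{-1}f,Av)_H$ in (3.1) also gives
$$\|\eta\|_{L^2(Q_t)}\le C\|A^{-1}f\|_{L^2(Q_t)}\qquad\text{if }w_0=0,\ r=0.\tag{3.2}$$

In Steps 2 and 3 we assume that $\rho$ is smooth on $\overline{Q_T}$. No constant will depend on its derivatives. Lions' theorem, applied to the unknown $\rho\eta$, then gives a solution $\eta\in L^2(0,T;V)\cap H^1(0,T;V')$ for all data.

**Step 2: Kato's inequality.** We claim that
$$\|\Phi(t)\|_V^2\le CR(t)\|\Phi(t)\|_2\qquad\text{if }f=0.\tag{3.3}$$
Let $j_\varepsilon(z)=(z^2+\varepsilon^2)^{1/2}$, and test with $j_\varepsilon'(\eta)\zeta$, where $0\le\zeta\in C^1(\overline\Omega)$. The time derivative contributes
$$\frac d{ds}\int_\Omega\rho j_\varepsilon(\eta)\zeta+\int_\Omega\rho_s\big(\eta j_\varepsilon'(\eta)-j_\varepsilon(\eta)\big)\zeta ,$$
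and $|zj_\varepsilon'(z)-j_\varepsilon(z)|\le\varepsilon$. Integrate over $(0,s)$ with $s\le t$. Drop the nonnegative term at time $s$ and the nonnegative term containing $j_\varepsilon''$, and let $\varepsilon\to0$:
$$\int_0^s\langle A|\eta|,\zeta\rangle\,d\tau\le R(t)\|\zeta\|_2 .$$
By density this holds for all $0\le\zeta\in V$. Integration by parts in time shows that the left side equals
$$\langle A(s)\Phi(s),\zeta\rangle-\iint_{Q_s}\sigma_t\nabla\Phi\cdot\nabla\zeta .$$
Taking $\zeta=\Phi(s)$ and using $0\le\Phi(s)\le\Phi(t)$, we get
$$\|\Phi(s)\|_V^2\le CR(t)\|\Phi(t)\|_2+C\int_0^s\|\Phi\|_V^2\,d\tau .$$
Gronwall's lemma gives (3.3).

**Step 3: dyadic decomposition.** Each $A(s)$ induces a self-adjoint operator $\ge1$ on $H$. The norm $\|A(s)^{-1/2}\cdot\|_2$ is equivalent to the $V'$-norm, uniformly in $s$. Put
$$S_j(s)=(\mathrm{Id}+4^{-j}A(s))^{-1},\qquad f_0=S_0f,\qquad f_j=(S_j-S_{j-1})f\quad(j\ge1).$$
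The $f_j$ are measurable because $S_j$ is norm continuous in $s$. By dominated convergence, $f=\sum_j f_j$ in $L^2(0,T;V')$.

For $j\ge1$, the spectral multiplier defining $f_j$ is $3z/((1+z)(1+4z))$ with $z=4^{-j}A(s)$. The spectral theorem therefore gives, for all $j\ge0$,
$$\|f_j(s)\|_2\le C2^j\|f(s)\|_{V'},\qquad\|A(s)^{-1}f_j(s)\|_2\le C2^{-j}\|f(s)\|_{V'} .$$

Let $\eta_j$ be the solution with source $f_j$ and zero initial value. Let $\eta_*$ be the solution with source $r$ and initial value $w_0$. Let $\Phi_j$ and $\Phi_*$ be the integrals of $|\eta_j|$ and $|\eta_*|$ over $(0,t)$. By (a), $\eta=\eta_*+\sum\eta_j$ in $L^2(Q_t)$, so $\Phi(t)\le\Phi_*+\sum\Phi_j$.

By (3.2), and then by (3.3) with $f_j$ in the role of $r$,
$$\|\Phi_j\|_2\le C2^{-j}\sqrt t\,X(t),\qquad\|\Phi_j\|_V^2\le C2^j\sqrt t\,X(t)\,\|\Phi_j\|_2\le CtX(t)^2 .$$
Similarly, (a) gives $\|\Phi_*\|_2\le CtR(t)$, and (3.3) gives $\|\Phi_*\|_V\le C\sqrt t\,R(t)$. Hence
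$$\|\omega\Phi(t)\|_p\le C\sqrt t\,X(t)\Big(1+\sum_{j\ge0}2^{-j\delta}\Big).$$

**Step 4: measurable $\rho$.** Take smooth $\rho_n\to\rho$ a.e., with the same bounds. Let $\eta^n$ solve the problem with coefficient $\rho_n$ and the same data. Let $v$ solve the dual problem with $\rho_n$ and $y=\eta-\eta^n$. Testing both equations with $v$ gives
$$\|\eta-\eta^n\|_{L^2(Q_t)}^2=\iint_{Q_t}(\rho-\rho_n)\eta v_s\le C\|(\rho-\rho_n)\eta\|_{L^2(Q_t)}\|\eta-\eta^n\|_{L^2(Q_t)} .$$
So $\eta^n\to\eta$ in $L^2(Q_t)$, and (b) follows from Step 3 by Fatou's lemma. ∎

**Proposition 5.** Assume (H1) and (H2). Consider two solutions with data satisfying (D), and suppose $\sqrt t\,\theta_{2,t}\in L^2(Q_T)$. If $d=0$, the solutions coincide. If $\theta_{2,t}\in L^2(Q_T)$, then (1.4) holds.

*Proof.* Put $\eta=\theta_1-\theta_2$, $\hat c=c(\chi_1)-c(\chi_2)$, $\hat\kappa=\kappa(\chi_1)-\kappa(\chi_2)$, and
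$$\sigma=\kappa(\chi_1),\qquad\rho=c(\chi_1)\int_0^1c_1(\theta_2+s\eta)\,ds .$$
These satisfy (2.4). The difference of the equations (1.1) is $(\rho\eta)_t+A\eta=f+r$, with $|w_0|\le C|\hat\theta^0|$ and
$$r=\eta-\hat c_t\,e_1(\theta_2)-(\Pi_1U_{1,t}+b_1\chi_{1,t})+(\Pi_2U_{2,t}+b_2\chi_{2,t}),$$
$$\langle f,w\rangle=-\int_\Omega\hat\kappa\,\nabla\theta_2\cdot\nabla w-\int_\Omega\hat c\,c_1(\theta_2)\theta_{2,t}\,w+\int_\Gamma h\hat\theta_\Gamma w .$$
In both cases of the proposition $f\in L^2(0,T;V')$. When $d=0$, this follows from $|\hat c|\le Ct$.

Use the notation of Lemma 4, and let $\mathcal F(t)=\int_0^t\|f\|_{V'}^2$. Lemma 1 gives
$$|\hat U|+|\hat\chi|\le C\big(d+\Phi+\|\Phi\|_1\big),\qquad R(t)\le C\Big(d+\int_0^t\|\eta\|_2\Big).\tag{3.4}$$
By Young's inequality and Lemma 4(a),
$$\Big(\int_0^t\|\eta\|_2\Big)^2=2\int_0^t\|\eta(s)\|_2\Big(\int_0^s\|\eta\|_2\Big)ds\le\varepsilon X(t)^2+C_\varepsilon\int_0^tX^2 .$$
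Choose $\varepsilon$ small and apply Gronwall's lemma:
$$X(t)^2\le C\big(d^2+\mathcal F(t)\big).\tag{3.5}$$

Let $m(t)=1+\|\theta_{2,t}(t)\|_2$. For a.e. $t$, apply Lemma 3 to equation (2.1) for $\theta_2(t)$. It shows that $\omega=|\nabla\theta_2(t)|/(Cm(t))$ is admissible in Lemma 4(b) with $p=2$. A small constant $\omega$ is admissible with $p=3$, because $\|\varphi\|_3\le C\|\varphi\|_V^{1/2}\|\varphi\|_2^{1/2}$ and $\delta\le\frac12$. With (3.4), this gives
$$\begin{aligned}\|f(t)\|_{V'}&\le C\big(\|\hat\chi\nabla\theta_2\|_2+\|\hat\chi\|_3\|\theta_{2,t}\|_2+\|\hat\theta_\Gamma\|_{L^2(\Gamma)}\big)\\&\le Cm(t)\big(d+\sqrt t\,X(t)\big)+C\|\hat\theta_\Gamma(t)\|_{L^2(\Gamma)} .\end{aligned}$$
By (3.5),
$$\mathcal F'\le Ct\,m^2\mathcal F+Cd^2m^2+C\|\hat\theta_\Gamma\|_{L^2(\Gamma)}^2 .$$
The function $tm^2$ is integrable. Gronwall's lemma therefore gives $\mathcal F=0$ if $d=0$, and $\mathcal F\le Cd^2$ if $m\in L^2(0,T)$. Now (3.5), Lemma 4(a) and (3.4) finish the proof. ∎

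## 4. The upper bound

**Proposition 6.** Assume (H1), (H2) and (D). Every strong solution satisfies
$$\theta+|U|+|U_t|+|\chi_t|\le C\quad\text{a.e. in }Q_T .$$
The constant depends only on $\Omega$, the coefficients, $\theta^*$, $\bar\theta$, and upper bounds for $\|U^0\|_\infty$ and $M_T$. It does not otherwise depend on $T$.

The same convention applies to all constants in this section.

### Step 1: energy and entropy

We use the extended energy of [KR]. Let
$$\mathcal E=\int_\Omega\Big[c(\chi)(e_1(\theta)+\mu(1))+\frac{\lambda(\chi)}2(U-1+\chi)^2+2\chi+(1+g(\zeta_\Gamma-x_3))U\Big]+\frac{K_\Gamma}2(U_\Omega+P_0)^2,$$
$$\mathcal S=\int_\Omega\big[c(\chi)s_1(\theta)+2\chi+U\big],$$
$$\mathcal D=\bar\theta\int_\Omega\Big[\frac{\kappa(\chi)|\nabla\theta|^2}{\theta^2}+\frac{U_t^2+\gamma(\theta)\chi_t^2}\theta\Big]+\int_\Gamma\frac h\theta\Big(\theta-\sqrt{\bar\theta\theta_\Gamma}\Big)^2 .$$
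Testing (2.1) with $1-\bar\theta/\theta$ and using (2.2) gives
$$(\mathcal E-\bar\theta\mathcal S)'+\mathcal D=\int_\Gamma h\big(\sqrt{\theta_\Gamma}-\sqrt{\bar\theta}\big)^2+K_\Gamma(U_\Omega+P_0)P_0' .$$
By (H2), $e_1(\theta)-\bar\theta s_1(\theta)\ge c^*\theta/2-C$. Hence $\mathcal E-\bar\theta\mathcal S\ge C^{-1}(\|\theta\|_1+\|U\|_2^2)-C$. Gronwall's lemma with the weight $|P_0'|$ yields
$$\sup_t\big(\|\theta\|_1+\|U\|_2\big)+\int_0^T\mathcal D\,dt\le C.\tag{4.1}$$

Let $\lambda_*=\min\lambda$. By (4.1), equation (1.2) has the form
$$U_t+\lambda(\chi)U=\theta-\pi,\qquad|\pi|\le C_\pi .\tag{4.2}$$
Since $\theta>0$, we get $U\ge-U_-$ for a constant $U_-$, and so $\Pi\ge-C$. Consequently
$$U_t\ge-C(1+|U|),\qquad-\Pi U_t=\Pi^2-\theta\Pi\le C(1+U^2+\theta).\tag{4.3}$$

### Step 2: large values occupy a set of bounded space-time measure

By (4.1), we can choose $k_0\ge\max(1,\theta^*)$ such that $|\{\theta(t)>k_0\}|\le|\Omega|/2$ for all $t$. Functions $w\in V$ that vanish on $\{\theta(t)\le k_0\}$ then satisfy the Poincaré inequality
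$$\|w\|_V\le C\|\nabla w\|_2 .\tag{4.4}$$
Applying it to $(\log(\theta/k_0))_+$ and using (4.1), we see that $\{\theta>2k_0\}\subset Q_T$ has measure at most $C$.

Fix $U_*\ge\max(1,\|U^0\|_\infty)$ with $\lambda_*U_*\ge2k_0+C_\pi+1$. On $\{U>U_*,\ \theta\le2k_0\}$ we have $U_t\le-1$, so $U_t^2/\theta\ge1/(2k_0)$. Therefore
$$N:=\{\theta>2k_0\}\cup\{U>U_*\}\subset Q_T\quad\text{satisfies}\quad|N|\le C.\tag{4.5}$$
Finally, fix $k\ge2k_0$ such that $|b|^4\le k$ on $[-U_-,U_*]\times[0,1]$.

### Step 3: the basic inequality

For $q=p+1>1$ put
$$\beta(\theta)=(\theta^p-k^p)_+,\qquad G(\theta)=\int_0^\theta c_1\beta,\qquad J(\theta)=\int_0^\theta e_1\beta',\qquad w=(\theta^{q/2}-k^{q/2})_+ .$$
Write $a=c'(\chi)\ge0$ and $\Psi=aJ(\theta)+b\beta(\theta)$. Since $e_1\beta=G+J$,
$$(c(\chi)e_1(\theta))_t\,\beta(\theta)=(c(\chi)G(\theta))_t+a\chi_tJ(\theta).$$
The inequality $1-z^p\ge\frac pq(1-z^{q/2})$ on $[0,1]$ gives $G(\theta)\ge c^*pq^{-2}w^2$. Also $\beta'(\theta)|\nabla\theta|^2=4pq^{-2}|\nabla w|^2$.

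Test (1.1) with $\beta(\theta)$. The boundary term is nonnegative and $G(\theta^0)=0$. Using (4.4), we obtain
$$X_q:=\sup_t\|w\|_2^2+\int_0^T\|w\|_V^2\le\frac{Cq^2}{p}\,\sup_t\iint_{Q_t}\big(-\Pi U_t\,\beta(\theta)-\chi_t\Psi\big),\tag{4.6}$$
with $C$ independent of $q$. Note that $X_q<\infty$.

We claim that, again with $C$ independent of $q$,
$$-\chi_t\Psi\le Cq\,(1+|b|)^2\,\theta^q\,\mathbf 1_{\{\theta>k\}} .\tag{4.7}$$
Only $\theta>k$ matters. There we have
$$J(\theta)\le p\theta^p\mu(\theta),\qquad\mu(\theta)\le\theta\Big(\frac{\mu(k)}k+\frac{J(\theta)}{\beta(\theta)}\Big).\tag{4.8}$$
The first inequality follows from $r^2\beta'(r)\le p\theta^{p+1}$ for $r\le\theta$. For the second, apply Chebyshev's integral inequality on $(k,\theta)$, with the probability measure $d\beta/\beta(\theta)$, to the increasing function $e_1$ and the decreasing function $1/(r^2\beta'(r))$. It gives
$$\int_k^\theta e_1(r)r^{-2}dr\le \frac{J(\theta)}{\beta(\theta)}\int_k^\theta r^{-2}dr\le \frac{J(\theta)}{\beta(\theta)} .$$

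The left side of (4.7) is positive in only two cases.

* If $\chi_t<0$, then $b>a\mu(\theta)+2\theta$. So $|\chi_t|\le b/\gamma_*$, and $\Psi\le qb\theta^p$ by (4.8).
* If $\chi_t>0$ and $\Psi<0$, then $aJ/\beta\le|b|$. So (4.8) gives $\chi_t\le C\theta(1+|b|)$, while $-\Psi\le|b|\theta^p$.

This proves (4.7).

### Step 4: extracting a time derivative

Since $b$ is quadratic in $U$, estimate (4.7) is not sufficient while we know only $U\in L^\infty(0,T;L^2)$. We now refine it. Fix $n\in[1,4]$ and let $m=2+2np$. In Steps 4 and 5 the constants may depend on $q$ and $n$.

Treat $a\ge0$ and $b\in\mathbb R$ as independent variables. For $b>0$, let $\vartheta=\vartheta(a,b)\in(0,b/2]$ be the local melting temperature, that is, the root of $a\mu(\vartheta)+2\vartheta=b$. Define
$$\psi(a,b)=\begin{cases}aJ(\vartheta)+b\beta(\vartheta),&b>0,\\ b\,\beta(|b|^n),&b\le0.\end{cases}$$
Along the solution,
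$$-\chi_t\Psi\le-\chi_t\psi+C\theta^{q+2/n}\mathbf 1_{\{\theta>k\}} .\tag{4.9}$$
To see this, distinguish three cases.

* If $b>0$, the function $aJ+b\beta$ is nondecreasing and $\chi_t(\theta-\vartheta)\ge0$. So $\chi_t(\Psi-\psi)\ge0$.
* If $b\le0$ and $\theta\le|b|^n$, then $\chi_t\ge0$ and $\Psi\ge b\beta(\theta)\ge\psi$.
* If $b\le0$ and $\theta>|b|^n$, then $-\chi_t\psi\ge0$, and (4.7) applies with $|b|\le\theta^{1/n}$.

The function $\psi$ is continuous, is locally Lipschitz in $b$, and vanishes when $|b|^4\le k$. For $b>0$ we have
$$\partial_b\vartheta=\frac1{as_1(\vartheta)+2},\qquad ae_1(\vartheta)+b=\vartheta\,(as_1(\vartheta)+2).$$
The specific heat therefore cancels from the derivative of $\psi$:
$$\partial_b\psi=\beta(\vartheta)+\big(ae_1(\vartheta)+b\big)\beta'(\vartheta)\,\partial_b\vartheta=\beta(\vartheta)+\vartheta\beta'(\vartheta).$$
Thus $|\partial_b\psi|\le C|b|^{np}$ for $b>0$. The same bound is immediate for $b<0$.

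Put
$$W(U,\chi)=\int_0^\chi\psi\big(c'(z),b(U,z)\big)\,dz,\qquad Y(U)=\max(U,U_*)^m-U_*^m .$$
By the choice of $k$, $W=0$ for $-U_-\le U\le U_*$. For $U\ge U_*$ we have $|b|\le CU^2$ and $|\partial_Ub|\le CU$. Hence
$$|W(U,\chi)-W(U',\chi)|\le C|Y(U)-Y(U')|\qquad(U,U'\ge-U_-).$$
Along the solution, it follows that $|W|\le CY$ and $|W_t-\psi\chi_t|\le C|Y_t|$. Both $W$ and $Y$ vanish at $t=0$. By (4.3), the negative part of $Y_t$ is at most $C|U|^m\mathbf 1_{\{U>U_*\}}$. Since $|Y_t|=Y_t+2(Y_t)_-$, we obtain for a.e. $x$
$$-\int_0^t\chi_t\psi\,ds\le CY(t)+C\int_0^t|U|^m\mathbf 1_{\{U>U_*\}}\,ds .\tag{4.10}$$

By (4.3), Young's inequality and $2q\le m$, we also have $-\Pi U_t\beta(\theta)\le C(\theta^q+|U|^m)\mathbf 1_{\{\theta>k\}}$. Inserting this, (4.9) and (4.10) into (4.6) gives
$$X_q\le C\Big(\sup_t\int_\Omega|U|^m+\iint_N|U|^m+\iint_N\theta^{q+2/n}\Big).\tag{4.11}$$

### Step 5: a finite bootstrap

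Let $v=\theta\mathbf 1_{\{\theta>2k\}}$. Then $\theta\le2k+v$ and $v^q\le Cw^2$. By (4.2), there is a constant $C_1$ such that
$$u:=(|U|-C_1)_+\le\int_0^t\exp(-\lambda_*(t-s))\,v(s)\,ds .$$
The embedding $V\subset L^6$ and Young's convolution inequality give
$$\sup_t\|v\|_q^q+\int_0^T\|v\|_{3q}^q+\sup_t\|u\|_{3q}^q+\int_0^T\|u\|_{3q}^q\le CX_q .\tag{4.12}$$

Suppose that $\sup_t(\|\theta\|_{q_0}+\|U\|_{r_0})\le C$ with $1\le q_0\le3$, and that
$$(6/q_0-1)(q-1)<2r_0/3-1.\tag{4.13}$$
Choose $n\in[1,4]$ slightly larger than $3/q_0$. Then $m<q+2r_0/3$ and $q+2/n<q+2q_0/3$. So for every $\varepsilon>0$,
$$|U|^m\le\varepsilon u^{q+2r_0/3}+C_\varepsilon,\qquad\theta^{q+2/n}\le\varepsilon v^{q+2q_0/3}+C_\varepsilon .$$
By Hölder's inequality,
$$\int_\Omega u^{q+2r_0/3}\le\|u\|_{3q}^q\|u\|_{r_0}^{2r_0/3},\qquad\int_\Omega v^{q+2q_0/3}\le\|v\|_{3q}^q\|v\|_{q_0}^{2q_0/3}.$$
Now (4.11) and (4.12) give $X_q\le C\varepsilon X_q+C_\varepsilon(|\Omega|+|N|)$, so $X_q\le C$. By (4.12), we may replace the pair $(q_0,r_0)$ by $(q,3q)$.

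We apply this finitely many times.

* Start from $(q_0,r_0)=(1,2)$, given by (4.1). Then $q=21/20$ satisfies (4.13).
* If $r_0=3q_0$ and $q=q_0+1/20$, condition (4.13) reads $(6-q_0)/20<3q_0^2-8q_0+6$. The left side is at most $1/4$ and the right side is at least $2/3$. So we reach $(q_0,r_0)=(3,9)$.
* From $(3,9)$, the choice $q=4$ satisfies (4.13).

Thus $X_4\le C$. By Hölder's and Sobolev's inequalities, $\|w\|_{L^{10/3}(Q_T)}^2\le CX_q$, with $C$ independent of $T$ and $q$. Together with (4.12) and (4.5), this gives
$$\|U\|_{L^{12}(N)}+\|\theta\|_{L^6(N)}\le C.\tag{4.14}$$

### Step 6: Moser iteration

For $q\ge4$, estimates (4.6), (4.3), (4.7) and (4.14) give
$$X_q\le Cq^2\iint_N(1+|U|)^4\theta^q\le Cq^2\|\theta\|_{L^{3q/2}(N)}^q,$$
with $C$ independent of $q$. Let $y(r)=\max(k,\|\theta\|_{L^r(N)})$. Since $\theta^{q/2}\le w+k^{q/2}$ and $|N|\le C$,
$$y(5q/3)\le(Cq^2)^{1/q}\,y(3q/2).$$
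Iterate with $q_j=4(10/9)^j$, starting from $y(6)\le C$. The product of the factors converges, so $\theta\le C$ on $N$, and hence on $Q_T$. The bounds for $U$, $U_t$ and $\chi_t$ follow from (4.2) and (1.3). This proves Proposition 6. ∎

## 5. The lower bound

**Proposition 7.** Assume (H1)–(H3) and (D). Every strong solution is bounded below by a positive constant that depends only on $\theta_*$, $T$ and the quantities listed in Proposition 6. If $h\not\equiv0$, it does not depend on $T$ except through $M_T$.

*Proof.* Let $B$ be the operator with $\sigma=\kappa(\chi)$. Completing squares in (2.2) and using Proposition 6 gives $F\ge-C_0\theta^2$.

Suppose that $\underline\theta\in H^1(0,T;V)$ is positive and bounded, that $\underline\theta(0)\le\theta_*$, and that
$$c(\chi)e_1(\underline\theta)_t+B\underline\theta+C_0\underline\theta^2\le h\theta_\Gamma\tag{5.1}$$
against nonnegative test functions. Subtract the reverse inequality for $\theta$, test with $\min(1,(\underline\theta-\theta)_+/\varepsilon)$, and let $\varepsilon\to0$. This gives
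$$\int_\Omega c(\chi)\,\partial_t\big(e_1(\underline\theta)-e_1(\theta)\big)_+\le0 .$$
Since $c(\chi)_t$ is bounded, Gronwall's lemma yields $\theta\ge\underline\theta$. It remains to construct $\underline\theta$.

*Case $\int_0^1c_1(r)r^{-2}dr=\infty$.* As in [KR], define $\underline\theta(t)>0$ by
$$\int_{\underline\theta(t)}^{\theta_*}c_1(r)r^{-2}dr=\frac{C_0t}{\min c}.$$
This function satisfies (5.1).

*Case $h\not\equiv0$.* Now $B(t)$ is uniformly coercive and Lipschitz in $t$. Let $z(t)=B(t)^{-1}1$, so that $z\in W^{1,\infty}(0,T;V)$. Lemma 3, with $f_\Gamma=-hz$, gives
$$\|z\|_\infty\le C,\qquad\|\varphi\nabla z\|_2\le C\|\varphi\|_V^{1-\delta}\|\varphi\|_2^\delta .$$
For a.e. $t$, the function $y=z_t(t)$ satisfies $\|y\|_V\le C$ and
$$\langle By,w\rangle=-\int_\Omega\sigma_t\nabla z\cdot\nabla w\qquad(w\in V).$$

We bound $y$ by De Giorgi's method. For $\ell>0$ put
$$y_j=(y-\ell(1-2^{-j}))_+,\qquad E_j=\|y_j\|_V,\qquad \ell_j=2^{-j-2}\ell,\qquad \varphi_j=(y_j/\ell_j-1)_+ .$$
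Then $\varphi_j\ge1$ on $\{y_{j+1}>0\}$ and $\|\varphi_j\|_V\le E_j/\ell_j$. Also $\varphi_j\le(y_j/\ell_j)^3$, so $\|\varphi_j\|_2\le C(E_j/\ell_j)^3$. Testing with $y_{j+1}$ gives
$$E_{j+1}\le C\|\varphi_j\nabla z\|_2\le C(2^jE_j/\ell)^{1+2\delta}.$$
Since $E_0\le C$, we have $E_j\to0$ for a sufficiently large constant $\ell$. Thus $y\le\ell$, and likewise $-y\le\ell$.

So $|z|,|z_t|\le Z$ for a constant $Z>0$. Put $\underline\theta=\varepsilon(2Z-z)$, which takes values in $[\varepsilon Z,3\varepsilon Z]$. It satisfies
$$\langle B\underline\theta,w\rangle=2\varepsilon Z\int_\Gamma hw-\varepsilon\int_\Omega w .$$
Therefore $\underline\theta(0)\le\theta_*$ and (5.1) hold as soon as
$$3\varepsilon Z\le\theta_*,\qquad Z\,(\max c)\max_{[0,3\varepsilon Z]}c_1+9C_0\varepsilon Z^2\le1 .$$
Since $c_1(0)=0$, these conditions hold for a small $\varepsilon$ independent of $T$. ∎

## 6. Proof of the Theorem

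**Strong solutions.** Let $\theta^0\in V$, and let $\mathcal K$ be the set of $\tilde\theta\in L^2(Q_\tau)$ with values in $[\theta_*/2,2\theta^*]$. Given $\tilde\theta\in\mathcal K$, obtain $(U,\chi)$ from Lemma 1. Define $F$ by (2.2) with $\tilde\theta$ in place of $\theta$, and put $\rho=c(\chi)c_1(\tilde\theta)$ and $\sigma=\kappa(\chi)$. Then (2.4) holds and $|F|\le C_2\rho$, uniformly on $\mathcal K$. By Lemma 2, solve
$$\rho\theta_t+B\theta=F+h\theta_\Gamma,\qquad\theta(0)=\theta^0 .$$

These solutions lie in a compact subset of $L^2(Q_\tau)$. By weak compactness and the uniqueness in Lemma 2, they depend continuously on $(\rho,\sigma,F)$ under bounded a.e. convergence subject to (2.4). By (2.3), the map $\tilde\theta\mapsto\theta$ is therefore continuous.

Moreover,
$$\theta_*-C_2t\le\theta\le\theta^*+C_2t .$$
For smooth $\rho$, this follows by testing with $(\theta-\theta^*-C_2t)_+$ and $(\theta_*-C_2t-\theta)_+$ and applying Gronwall's lemma. In general, approximate $\rho$ by smooth $\rho_n$ and $F$ by $\rho_nF/\rho$.

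So the map preserves $\mathcal K$ for small $\tau$, and Schauder's theorem gives a strong solution on $[0,\tau]$. The time $\tau$ depends on the data only through $\theta_*$, $\theta^*$, $\|U^0\|_\infty$ and $\|P_0\|_\infty$. By Propositions 6 and 7, we can repeat the construction with a fixed time step until we reach $T$.

**General data.** By (4.1) and Proposition 6, strong solutions satisfy $\int_0^T\|\theta\|_V^2\le C$. Lemma 2 on $[s,T]$ gives $\int_s^T\|\theta_t\|_2^2\le C(1+\|\theta(s)\|_V^2)$. Integrating in $s$, we find
$$\int_0^T\big(\|\theta\|_V^2+t\|\theta_t\|_2^2\big)\,dt\le C,\tag{6.1}$$
with $C$ independent of $\|\theta^0\|_V$.

Consider a sequence of solutions that satisfy (6.1) and the bounds of Propositions 6 and 7 uniformly, with data converging as in (ii). Rellich's theorem on $\Omega\times(\varepsilon,T)$ and the $L^\infty$ bound give a subsequence with $\theta_n\to\theta$ in $L^2(Q_T)$ and weakly in $L^2(0,T;V)$. By (2.3) and boundedness, $(U_n,\chi_n)$ converges in $H^1(0,T;H)^2$ to the solution of (1.2), (1.3) associated with $\theta$. Also, $c(\chi_n)e_1(\theta_n)$ is bounded in $H^1(0,T;V')$. Hence we can pass to the limit in (1.1) and in its initial condition. The limit is a solution with the same bounds.

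Approximating $\theta^0$ by smooth functions with values in $[\theta_*,\theta^*]$ now gives a solution satisfying (6.1). By Proposition 5, every solution with the same data equals this one. The compactness argument and uniqueness give the continuity statement in (ii). Proposition 5 and Lemma 2 give (1.4).

**Spatial regularity.** Compare (1.2), (1.3) at two points $x,x'$ as in the proof of Lemma 1. The nonlocal term cancels. Writing $[f]=|f(x)-f(x')|$, we get
$$[U(t)]+[\chi(t)]\le C\Big([U^0]+[\chi^0]+|x-x'|+\int_0^t[\theta(s)]\,ds\Big).$$
Difference quotients give the last assertion of (i).

**Long-time behaviour.** The uniform bounds in (iii) are those of Propositions 6 and 7, which survive the approximation above.

Let $h\not\equiv0$. Restarting at a time $t_0>0$ with $\theta(t_0)\in V$, we may assume that the solution is strong. By (4.1), the upper bound and $M_\infty<\infty$, we have $\nabla\theta,U_t,\chi_t\in L^2(Q_\infty)$ and $\int_0^\infty\!\int_\Gamma h(\theta-\bar\theta)^2<\infty$. Hence $\theta-\bar\theta\in L^2(0,\infty;V)$ and $F\in L^2(Q_\infty)$.

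By the two-sided bounds on $\theta$, the function
$$y(t)=\int_\Omega c(\chi)\int_{\bar\theta}^\theta c_1(r)(r-\bar\theta)\,dr\,dx$$
is comparable to $\|\theta(t)-\bar\theta\|_2^2$, so $y\in L^1(0,\infty)$. Testing (2.1) with $\theta-\bar\theta$ shows that $y'\in L^1(0,\infty)$. Therefore $y(t)\to0$. ∎

## 7. Sharpness and scope

Hypothesis (H3) cannot be omitted. Let $h\equiv0$, $g=0$ and $\int_0^1c_1(r)r^{-2}dr<\infty$. The solution of
$$4c(0)c_1(\theta)\theta'=-\theta^2,\qquad\theta(0)=\varepsilon,$$
reaches zero at the finite time $T=4c(0)\int_0^\varepsilon c_1(r)r^{-2}dr$. Put $\chi=0$ and $U=1+\frac12\int_0^t\theta$, and define $P_0\in W^{1,1}(0,T)$ by requiring $\Pi=\theta/2$.

Then (1.2) and (2.1) hold, with $F=-\theta^2/4$. As $\varepsilon\to0$, $D$ tends uniformly to $-2-c'(0)\mu(1)<0$, so (1.3) holds for small $\varepsilon$. Proposition 5 does not use (H3), so any solution with these data agrees with this one on $[0,T)$. Hence no solution on $[0,T]$ has temperature bounded away from zero.

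Three limitations remain. The upper bound uses $c'\ge0$, which holds for water and ice. The Lipschitz estimate (1.4) measures $\hat U^0$ and $\hat\chi^0$ in $L^\infty$; in $L^2$ we prove continuity, whereas [KR] has a Lipschitz estimate when $\kappa$ is constant. Finally, we do not claim that $(U,\chi)$ converges as $t\to\infty$.

## References

[ADLO] W. Arendt, D. Dier, H. Laasri, E. M. Ouhabaz, *Maximal regularity for evolution equations governed by non-autonomous forms*, Adv. Differential Equations 19 (2014); arXiv:1303.1166.

[CKRS] P. Colli, P. Krejčí, E. Rocca, J. Sprekels, *A nonlocal quasilinear multi-phase system with nonconstant specific heat and heat conductivity*, J. Differential Equations 251 (2011); arXiv:1011.4314.

[GK] C. Gavioli, P. Krejčí, *Phase transitions in porous media*, NoDEA 29 (2022), Article 72.

[K] T. Kato, *Schrödinger operators with singular potentials*, Israel J. Math. 13 (1972).

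[KR] P. Krejčí, E. Rocca, *Well-posedness of an extended model for water-ice phase transitions*, Discrete Contin. Dyn. Syst. Ser. S 6 (2013), 439–460; arXiv:1105.5944.

[KRS1] P. Krejčí, E. Rocca, J. Sprekels, *A bottle in a freezer*, SIAM J. Math. Anal. 41 (2009); arXiv:0904.4380.

[KRS2] P. Krejčí, E. Rocca, J. Sprekels, *Phase separation in a gravity field*, Discrete Contin. Dyn. Syst. Ser. S 4 (2011); arXiv:0905.2131.

[KRS3] P. Krejčí, E. Rocca, J. Sprekels, *Unsaturated deformable porous media flow with phase transition*, arXiv:1703.08021.

[N] R. Nittka, *Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains*, J. Differential Equations 251 (2011); arXiv:0906.5285.

[P] M. Pierre, *Global existence in reaction-diffusion systems with control of mass: a survey*, Milan J. Math. 78 (2010).
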